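# On the Fastest Rate of Nonlinear Landau Damping via the Logarithmic Integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the field of a collisionless plasma on the torus can decay. We treat the nonlinear Vlasov–Poisson system with bounded particle speeds, in any dimension and with either sign of the interaction, and the relativistic Vlasov–Maxwell system. A non-zero field can decay exponentially only if the limiting equilibrium is linearly unstable. For a smooth stable limit, a rate $\exp(-\omega(t))$ is attainable if and only if $\int^\infty\omega(t)t^{-2}\,dt<\infty$. The lower bounds hold for bounded weak solutions of any size which are localized in momentum, and need no regularity. For Maxwellian tails we show that the corresponding barrier is Gaussian decay.

**Contents**

1. Introduction
2. Basic Setup and Statement of Results
3. A Brief Overview of the Logarithmic Integral
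4. Damped Solutions on the Torus
5. Solutions with a Prescribed Rate
6. Appendix: Computations Related to Regularity and Stability

## 1. Introduction

A periodic collisionless plasma in a neutralizing background is described, in the electrostatic approximation, by the Vlasov–Poisson system

$$
\mathrm{VP}^{\pm}:\quad\begin{cases}\partial_tf+v(p)\cdot\nabla_xf+E\cdot\nabla_pf=0,\\ E=\pm\nabla\Delta^{-1}(\rho-\bar\rho),\qquad \rho=\int f\,dp.\end{cases}
$$

Here $v(p)=p$ for classical particles, $\bar\rho$ is the mean density, and the lower sign gives the gravitational model. In 1946, Landau [L46] found that the field of the system linearized at a Maxwellian can decay exponentially, although the equations contain no dissipation.

Exponentially damped solutions of the nonlinear system were constructed by Caglioti and Maffei [CM98] and by Hwang and Velázquez [HV09]. Mouhot and Villani [MV11] then proved exponential damping for all small analytic perturbations of stable analytic equilibria. For Gevrey data, Bedrossian, Masmoudi and Mouhot [BMM16] and Grenier, Nguyen and Rodnianski [GNR21] obtained the rates $\exp(-ct^s)$ with $s>1/3$. Ionescu, Pausader, Wang and Widmayer [IPWW24] reached $s=1/3$ and allowed non-analytic equilibria. Solutions with a prescribed Gevrey final state are constructed in [IPWW24] and [BCGIR24].

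All of these theorems bound the field from above. The exponential ones use analyticity in $p$, which excludes every distribution with a maximal speed. For the *linearized* equations it has long been understood that a cut-off in velocity obstructs exponential decay; see Weitzner [W63], and Strogatz, Mirollo and Matthews [SMM92] for the related Kuramoto model.

A maximal speed is unavoidable when $v(p)=p/\sqrt{1+|p|^2}$, as in the relativistic Vlasov–Maxwell system

$$
\mathrm{rVM}:\quad\begin{cases}\partial_tf+v\cdot\nabla_xf+(E+v\times B)\cdot\nabla_pf=0,\\ \partial_tE=\nabla\times B-j,\qquad\partial_tB=-\nabla\times E,\\ \nabla\cdot E=\rho-\bar\rho,\qquad\nabla\cdot B=0,\qquad j=\int vf\,dp.\end{cases}
$$

For the linearized relativistic Vlasov–Poisson system, Young [Y15] used the compact time spectrum of free streaming to rule out exponential decay in both time directions at once. Stretched exponential rates for the nonlinear system follow in [Y16] under a priori assumptions. Both papers leave open the possibility of exponential decay for $t>0$ alone. For the linear theory of rVM in the whole space, see [HNR24].

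The linear arguments do not say how fast a *nonlinear* solution can be damped. The force term couples all Fourier modes and creates all time frequencies, so the modes of the field are no longer band-limited. The coupling need not be small, and it is the source of plasma echoes. We know of no earlier result which excludes exponential damping for the nonlinear equations, even for small compactly supported data in one dimension.

In this paper we find the exact range of possible rates. With bounded speeds and a stable limit, $\exp(-t/\log^{1+\delta}t)$ is attainable for every $\delta>0$, while $\exp(-ct/\log t)$ forces the field to vanish identically. We compare the field with the field $S$ which the scattering state would produce by free streaming. The modes of $S$ are band-limited, so decay which is too fast forces $S\equiv0$. The main step is to deduce that the true field vanishes as well. We do so by showing that, on all but a few time windows, the nonlinear equation is a small perturbation of the linearized one.

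Section 2 states the results, and Section 3 recalls the harmonic analysis we need. Section 4 proves the lower bounds. Section 5 constructs solutions which show that they are sharp. Two computations are deferred to the Appendix.

## 2. Basic Setup and Statement of Results

### 2.1 Basic Setup

We work on $\mathbb T^d\times\mathbb R^d$, where $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ carries the normalized measure. Other side lengths reduce to this one by scaling. We write $\|\cdot\|$ for the norm of $L^2(\mathbb T^d)$, $u_k$ for Fourier coefficients in $x$, and $\langle p\rangle=\sqrt{1+|p|^2}$.

We treat $\mathrm{VP}^\pm$ for any $d\ge1$ and either choice of $v$, and rVM for $d=3$. Let $F=E$ for $\mathrm{VP}^\pm$ and $F=(E,B)$ for rVM. Write the force, $E$ or $E+v\times B$, as $\Lambda(p)F$. The Vlasov equation is then

$$\partial_tf+v\cdot\nabla_xf+\nabla_p\cdot(f\Lambda F)=0.$$

For $k\ne0$, let $a_k(p)$ be the Fourier coefficient of the field of a particle in uniform motion, and let $\mathcal M_k$ generate the free evolution of the field:

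$$
\begin{aligned}
\mathrm{VP}^\pm:&\quad a_k=\mp\frac{ik}{|k|^2},&&\mathcal M_k=0,\\
\mathrm{rVM}:&\quad a_k=\frac{i\big((k\cdot v)v-k,\;k\times v\big)}{|k|^2-(k\cdot v)^2},&&\mathcal M_k(E,B)=(ik\times B,\,-ik\times E).
\end{aligned}
$$

Put $a_0=0$ and $\mathcal M_0=0$. The matrix $\mathcal M_k$ is skew-Hermitian, and for rVM a direct computation gives

$$(ik\cdot v+\mathcal M_k)a_k=(v,0),\qquad k\ne0.\tag{2.1}$$

Define

$$\Phi_k(r,p)=\big(e^{irk\cdot v}-e^{-r\mathcal M_k}\big)a_k(p)\qquad(k\neq0),$$

with $\Phi_0=0$ for $\mathrm{VP}^\pm$ and $\Phi_0=r\,(v,0)$ for rVM. With $\nabla_p\Phi_k$ denoting the Jacobian, set

$$W_k(r,p)=\nabla_p\Phi_k(r,p)\,\Lambda(p).$$

The *dispersion matrix* of a homogeneous equilibrium $\mu(p)$ is

$$D_k(\lambda)=I+\int_0^\infty e^{-\lambda r}K_k(r)\,dr,\qquad K_k(r)=\int W_k(r,p)\mu(p)\,dp,\qquad\Re\lambda>0 .$$

This is the usual object, written so that $\mu$ is not differentiated. Indeed, for $\mathrm{VP}^\pm$,

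$$\det D_k(\lambda)=1\pm\frac1{|k|^2}\int\frac{k\cdot\nabla_p(k\cdot v)}{(\lambda-ik\cdot v)^2}\,\mu\,dp.\tag{2.2}$$

For rVM, (2.1) gives $\partial_r\Phi_k+\mathcal M_k\Phi_k=e^{irk\cdot v}(v,0)$. Hence, for smooth $\mu$,

$$(\lambda+\mathcal M_k)D_k(\lambda)F=(\lambda+\mathcal M_k)F-\int\frac{\Lambda F\cdot\nabla\mu}{\lambda-ik\cdot v}\,(v,0)\,dp.\tag{2.3}$$

In both cases, the zeros of $\det D_k$ correspond to growing modes $e^{\lambda t-ik\cdot x}$ of the system linearized at $\mu$.

### 2.2 Assumptions and Results

**Assumption 2.1 (Damped solution).**
*The pair $(f,F)$ solves one of the systems above for $t\ge0$ in the sense of distributions, with $F\in L^\infty_{\rm loc}([0,\infty);L^2)$ and*

$$0\le f\le C\langle p\rangle^{-d-7},\qquad\int_0^\infty(1+t)^2\|F(t)\|\,dt<\infty .$$

For a classical solution with $\int\|F\|_{L^\infty}dt<\infty$, it suffices to impose the bound on $f$ at $t=0$. We show in Section 4.1 that a damped solution converges weakly to a homogeneous equilibrium $\mu$, which we call its *limit*. We say that $\mu$ has *bounded speed* if $v$ is bounded on its support. This is automatic for relativistic particles.

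**Theorem 2.1.**
*Let $(f,F)$ be a damped solution with $F\not\equiv0$ whose limit has bounded speed. If $\|F(t)\|\le Ce^{-\gamma t}$ with $\gamma>0$, then $\det D_k(\lambda)=0$ for some $k$ and some $\lambda$ with $\Re\lambda\ge\gamma$.*

*In particular, exponential damping to an equilibrium without growing modes is impossible. Damping faster than every exponential is impossible whether or not there are growing modes.*

The exception is natural, because the linearized system pairs each growing mode with a decaying one. To go below exponential rates we need a mild quantitative form of stability.

**Assumption 2.2 (Stable equilibrium).**
*There are $C,m\ge0$ such that, for all $k$ and all $\Re\lambda>0$, the matrix $D_k(\lambda)$ is invertible and*

$$|D_k(\lambda)^{-1}|\le C\big(1+(\Re\lambda)^{-m}\big).$$

For $\mathrm{VP}^\pm$ this is weaker than the Penrose condition $\inf|\det D_k(\lambda)|>0$, since it permits undamped waves. For $\mathrm{VP}^+$ and rVM it holds for every radial non-increasing Schwartz equilibrium (Lemma 6.2).

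We measure decay by the tail

$$Q(t)=\int_t^\infty(1+s)\|F(s)\|\,ds .$$

**Theorem 2.2.**
*Let $(f,F)$ be a damped solution with $F\not\equiv0$ whose limit is stable and has bounded speed. Then*

$$\int_1^\infty\frac{\log Q(t)}{t^2}\,dt>-\infty.\tag{2.4}$$

This is the only restriction on the rate.

**Theorem 2.3.**
*Let $\mu\ge0$ be a non-zero stable Schwartz equilibrium with bounded speed. For rVM, assume $\int v\mu\,dp=0$. Let $\omega\ge0$ be non-decreasing, with $\omega(t)/\log t\to\infty$. The following are equivalent.*

1. *Some damped solution with limit $\mu$ has $F\not\equiv0$ and $\|F(t)\|\le Ce^{-\omega(t)}$.*
2. *$\int_1^\infty\omega(t)t^{-2}\,dt<\infty$.*

*When they hold, the solution can be taken smooth, with this rate in every $H^\ell(\mathbb T^d)$ and with $f(0)$ arbitrarily close to $\mu$ in the Schwartz topology.*

For unbounded speeds we obtain a nonlinear relative of Hardy's uncertainty principle [H33].

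**Theorem 2.4.**
*Consider classical $\mathrm{VP}^\pm$ and a damped solution whose limit satisfies $\int e^{c|p|^2}\mu\,dp<\infty$ for some $c>0$. If $\|E(t)\|\le C_Le^{-Lt^2}$ for every $L$, then $E\equiv0$. On the other hand, for each fixed $L$, some smooth solution of $\mathrm{VP}^+$ with Maxwellian limit and $E\not\equiv0$ satisfies this bound.*

The lower bounds do not assert that damping occurs, and their stability hypothesis concerns the limit. That hypothesis holds in the known perturbative regime. By [IPWW24, Theorem 1.1], small Gevrey-3 perturbations of a Penrose-stable Gevrey-3 equilibrium of classical $\mathrm{VP}^+$ are damped. Their limits are Gevrey-close to the equilibrium and hence Penrose-stable. So (2.4) holds for every such solution with compactly supported data and non-zero field.

In one dimension, a condition on the initial datum can replace stability.

**Corollary 2.1.**
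*Let $d=1$. Let $f$ be a $C^1$ damped solution whose limit has bounded speed, and suppose $\int(1+t)^2\|E\|_{C^1}dt<\infty$. If $f(0)$ has a strict local maximum, then (2.4) holds.*

## 3. A Brief Overview of the Logarithmic Integral

We use three classical facts. Write $\hat u(t)=\int u(y)e^{-ity}dy$.

**Theorem 3.1.**

*(i) If $u\in L^1(\mathbb R)$ is non-zero and compactly supported, then $\int_{\mathbb R}(1+t^2)^{-1}\log|\hat u(t)|\,dt>-\infty$.*

*(ii) Let $\omega\geq0$ be non-decreasing, with $\omega(t)/\log t\to\infty$ and $\int_1^\infty\omega\,t^{-2}dt<\infty$. For each $\delta>0$ there is a smooth probability density $\varphi$ supported in $[-\delta,\delta]$ with $|\hat\varphi(t)|\le Ce^{-\omega(|t|)}$.*

*(iii) An entire function which is bounded by $Ce^{C|z|^2}$, and is $O(e^{-Lt^2})$ on the positive real axis for every $L$, vanishes identically.*

Parts (i) and (ii) go back to Paley, Wiener and Ingham [I34]; see [K88, Chapters III and IV]. For (ii), put $t_n=\inf\{t:\omega(t)\ge n\}$ and let $\hat\varphi$ be the product of $\sin(et/t_n)/(et/t_n)$ over all large $n$. Part (iii) says that the Phragmén–Lindelöf indicator of a non-zero function of finite type is finite [Le96, Lecture 8].

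We also need the simplest form of velocity averaging (cf. [GLPS88]).

**Lemma 3.1.**
*For $k\ne0$,*

$$\int_{\mathbb R}\Big|\int u(p)e^{itk\cdot v}dp\Big|^2dt\le\frac C{|k|}\int\langle p\rangle^{d+2}|u|^2\,dp .$$

**Proof.** Change variables from $p$ to $v$, integrate over the hyperplanes $k\cdot v=\text{const}$, and apply Plancherel's theorem in the remaining variable. This produces the factor $|k|^{-1}$. Then apply Cauchy–Schwarz on each hyperplane. In the classical case we use the integrable weight $\langle p\rangle^{-d-2}$. In the relativistic case the sections are bounded and $dp=\langle p\rangle^{d+2}dv$. $\square$

## 4. Damped Solutions on the Torus

Throughout this section $(f,F)$ satisfies Assumption 2.1.

### 4.1 Evolution of the Fourier Modes from Infinity

For rVM we have $|k|^2-(k\cdot v)^2\ge|k|^2\langle p\rangle^{-2}$. So in all cases $|\nabla_p^na_k|\le C\langle p\rangle^{2+2n}/|k|$ for $n\le2$. For $r\ge0$ it follows that

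$$|W_k|\le C(1+r)\langle p\rangle^4,\qquad|\nabla_pW_k|\le C\langle k\rangle(1+r)^2\langle p\rangle^6.\tag{4.1}$$

For $k\ne0$ we also have, uniformly in $r$,

$$W_k(r,p)=re^{irk\cdot v}A_k(p)+O\big(\langle p\rangle^4/|k|\big),\qquad|A_k|\le C\langle p\rangle^2.\tag{4.2}$$

Let $g(t,x,p)=f(t,x+tv,p)$. For smooth $\psi(p)$ with $|\psi|+|\nabla\psi|\le C\langle p\rangle^6$, the Vlasov equation gives

$$\frac d{dt}\int\psi g_k\,dp=\int\nabla_p\big(\psi e^{itk\cdot v}\big)\cdot\Lambda\,(fF)_k\,dp .$$

The right side is $O((1+t)\|F(t)\|)$, which is integrable. So $g(t)$ converges weak-$*$ to a *scattering state* $h$, with $0\le h\le C\langle p\rangle^{-d-7}$. Fix $t$, replace $\psi$ by $\psi e^{-itk\cdot v}$, and integrate from $t$ to infinity:

$$\int\psi f_k(t)\,dp=\int\psi h_ke^{-itk\cdot v}dp-\int_t^\infty\!\!\int\nabla_p\big(\psi e^{i(s-t)k\cdot v}\big)\cdot\Lambda\,(fF)_k(s)\,dp\,ds.\tag{4.3}$$

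By the Riemann–Lebesgue lemma, $f(t)$ converges weakly to $\mu:=h_0$. Since $h\ge0$, we have $|h_k|\le\mu$. Define the *free field* $S$ of $h$ by

$$S_k(t)=\int a_k(p)h_k(p)e^{-itk\cdot v}\,dp .$$

**Lemma 4.1.**
*For every $k$,*

$$F_k(t)+\int_t^\infty\!\!\int W_k(s-t,p)\,(fF)_k(s,p)\,dp\,ds=S_k(t).\tag{4.4}$$

**Proof.** For $\mathrm{VP}^\pm$ this is (4.3) with $\psi=a_k$.

For rVM and $k\ne0$ we use a Fourier version of the Glassey–Strauss decomposition [GS86]. Put $R_k=F_k-\int a_kf_k\,dp$. Maxwell's equations read $\partial_tF_k=\mathcal M_kF_k-(j_k,0)$, so (2.1) gives

$$\partial_tR_k=\mathcal M_kR_k-\int\nabla_pa_k\,\Lambda\,(fF)_k\,dp.\tag{4.5}$$

The source is integrable in time, and $R_k\to0$ along a sequence of times. Hence

$$R_k(t)=\int_t^\infty e^{-(s-t)\mathcal M_k}\int\nabla_pa_k\,\Lambda\,(fF)_k(s)\,dp\,ds .$$

Adding (4.3) with $\psi=a_k$ gives (4.4).

For $k=0$, the mode $B_0$ is constant and integrable, so it vanishes. Next, $\partial_tE_0=-j_0$, where $j_0$ has a limit. This limit is zero because $E_0$ is integrable. Now use (4.3) with $\psi=v$ and integrate once more from infinity. $\square$

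Suppose $|u(x,p)|\le C\langle p\rangle^{-d-7}$. Minkowski's inequality and (4.1) give

$$\Big(\sum_k\Big|\int W_k(r,p)(uF)_k\,dp\Big|^2\Big)^{1/2}\le C(1+r)\|F\|.\tag{4.6}$$

In particular,

$$\|F(t)-S(t)\|\le CQ(t).\tag{4.7}$$

**Lemma 4.2.**
*If $\mu$ has bounded speed and (2.4) fails, then $S\equiv0$.*

**Proof.** Let $\zeta$ be a component of $S_k$, scaled so that $|\zeta|\le1$. As in the linear theory [Y15], bounded speed makes $\zeta$ the Fourier transform of an integrable function with compact support. By (4.7), $\int_n^{n+1}|\zeta|\,dt\le CQ(n)$. Jensen's inequality gives

$$\int_1^\infty\frac{\log|\zeta(t)|}{t^2}\,dt\le\sum_{n\ge1}\frac{\log Q(n)+C}{(n+1)^2}.$$

Since $Q$ is monotone and (2.4) fails, the sum is $-\infty$. Theorem 3.1(i) gives $\zeta\equiv0$. $\square$

It remains to pass from $S\equiv0$ to $F\equiv0$.

### 4.2 The Linearized Operator on a Time Window

Let $J=[b-\tau,b]\subset[0,\infty)$ with $\tau\ge1$, and let $\|\cdot\|_J$ be the norm of $L^2(J\times\mathbb T^d)$. For $|u(t,x,p)|\le C\langle p\rangle^{-d-7}$, define an operator on this space by

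$$(\mathcal V_uG)_k(t)=\int_t^b\!\!\int W_k(s-t,p)\,(uG)_k(s,p)\,dp\,ds .$$

By (4.4) and (4.6), on $J$ we have

$$F+\mathcal V_fF=Z,\qquad\|Z(t)-S(t)\|\le C\int_b^\infty(1+s-t)\|F(s)\|\,ds.\tag{4.8}$$

Let $\beta(\tau)$ be the norm of $(I+\mathcal V_\mu)^{-1}$. It does not depend on $b$.

**Lemma 4.3.**
*If $\mu$ is stable, then $\beta(\tau)\le C\tau^m$. If no $\det D_k$ has a zero with $\Re\lambda\ge\gamma>0$, then $\beta(\tau)\le Ce^{\sigma\tau}$ for some $\sigma<\gamma$.*

**Proof.** In the variable $r=b-t$, the $k$-th mode of $(I+\mathcal V_\mu)y=z$ is the Volterra equation $y_k+K_k*y_k=z_k$. Extend $z$ by zero and take Laplace transforms. Plancherel's theorem on the line $\Re\lambda=\sigma>0$ gives

$$\beta(\tau)\le e^{\sigma\tau}\sup_{k,\ \Re\lambda\ge\sigma}|D_k(\lambda)^{-1}| .$$

The first claim follows with $\sigma=1/\tau$.

For the second, restrict to $\Re\lambda\ge\gamma/2$. There (4.2) and Lemma 3.1 give $|D_k-I|\le C|k|^{-1/2}$. For each $k$, also $D_k\to I$ as $|\lambda|\to\infty$. So $D_k^{-1}$ is bounded outside a compact set of pairs $(k,\lambda)$. By continuity, the supremum is finite for some $\sigma<\gamma$. $\square$

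### 4.3 The Nonlinear Operator on a Time Window

For a frequency cut-off $\kappa\ge1$, we measure the coupling between distinct low modes by

$$\eta(s)=\sum_{\substack{|k|,|l|\le\kappa\\k\ne l}}\int_0^\tau\Big|\int W_k(r,p)\,h_{k-l}(p)\,e^{-is(k-l)\cdot v}\,dp\Big|^2dr .$$

Since $h$ has no regularity, we have no pointwise decay rate for $\eta$. However, Lemma 3.1 and (4.1) give

$$\int_{\mathbb R}\eta(s)\,ds\le C\kappa^{2d}\tau^3.\tag{4.9}$$

**Lemma 4.4.**
*There is a constant $C_0$, depending only on $d$ and the pointwise bound on $f$, with the following properties.*

*(i) On every window, $\|F\|_J\le2e^{C_0\tau}\|Z\|_J$.*

*(ii) We have $\|F\|_J\le C_0\beta(\tau)\tau^2\|Z\|_J$ whenever*

$$C_0\,\beta(\tau)\Big[\tau^4\kappa^{-1/2}+\Big(\int_J\eta\Big)^{1/2}+\kappa^{d+1}\tau^3Q(b-\tau)\Big]\le1.\tag{4.10}$$

**Proof.** (i) By (4.6),

$$\|F(t)\|\le\|Z(t)\|+C\int_t^b(1+s-t)\|F(s)\|\,ds.$$

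Multiply by $e^{C_0(t-b)}$ and use Young's convolution inequality, with $C_0$ so large that $C\int_0^\infty(1+r)e^{-C_0r}dr\le1/2$.

(ii) Let $P$ project onto the modes $|k|\le\kappa$, and let $P'=I-P$.

*High modes.* For every $u$ as in Section 4.2, we claim that

$$\|\mathcal V_u\|\le C\tau^2,\qquad\|P'\mathcal V_u\|\le C\tau^2\kappa^{-1/2}.\tag{4.11}$$

The first bound follows from (4.6). For the second, insert (4.2). The remainder contributes at most $C\tau/\kappa$. The main term is

$$\int_t^b(s-t)Y_k(s,t)\,ds,\qquad Y_k(s,t)=\int e^{i(s-t)k\cdot v}A_k\,(uG)_k(s)\,dp .$$

Its squared modulus is at most $\tau^3\int_J|Y_k(s,t)|^2ds$. Integrate in $t$ by Lemma 3.1 and sum over $|k|>\kappa$. The result is bounded by

$$\frac{C\tau^3}{\kappa}\int_J\int\langle p\rangle^{d+6}\|(uG)(s,\cdot,p)\|^2\,dp\,ds\le\frac{C\tau^3}\kappa\|G\|_J^2 .$$

This proves (4.11).

*Low modes.* From now on $u=f-\mu$. The operator $P\mathcal V_uP$ has the kernel

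$$c_{kl}(t,s)=\int W_k(s-t,p)\,u_{k-l}(s,p)\,dp,\qquad|k|,|l|\le\kappa,\quad t\le s .$$

Apply (4.3) at time $s$ to the mode $k-l$, with $\psi=W_k(s-t,\cdot)$. By (4.1), the time integral in (4.3) is at most $C\kappa\tau^2Q(s)$. For $k=l$, the term containing $h$ cancels against $\mu$. For $k\ne l$, it is the inner integral in the definition of $\eta$. Bounding the operator norm by the Hilbert–Schmidt norm, we get

$$\|P\mathcal V_uP\|\le C\Big(\int_J\eta\Big)^{1/2}+C\kappa^{d+1}\tau^3Q(b-\tau).\tag{4.12}$$

*Conclusion.* By (4.8), $P'F=P'Z-P'\mathcal V_fF$. Therefore

$$\mathcal V_uF=P'\mathcal V_uF+P\mathcal V_uPF+P\mathcal V_u\big(P'Z-P'\mathcal V_fF\big).$$

Let $\delta$ denote the bracket in (4.10). Then (4.11) and (4.12) give

$$\|\mathcal V_uF\|_J\le C\delta\|F\|_J+C\tau^2\|Z\|_J.$$

Since $(I+\mathcal V_\mu)F=Z-\mathcal V_uF$, we obtain

$$\|F\|_J\le C\beta(\tau)\delta\|F\|_J+C\beta(\tau)\tau^2\|Z\|_J.$$

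If $C_0\ge2C$, condition (4.10) allows us to absorb the first term. $\square$

### 4.4 Proof of Theorem 2.1

**Lemma 4.5.**
*Suppose that $S\equiv0$, that $\|F(t)\|\le Ce^{-\gamma t}$, and that no $\det D_k$ has a zero with $\Re\lambda\ge\gamma>0$. Then $F\equiv0$.*

**Proof.** Take $\sigma<\gamma$ from Lemma 4.3. Let $J_n=[n\tau,(n+1)\tau]$ and $y_n=\|F\|_{J_n}$. By (4.8),

$$\|Z\|_{J_n}\le C\tau^2\sum_{i\ge1}i\,y_{n+i}.$$

Given $\tau$, choose $\kappa$ so that $C_0\beta(\tau)\tau^4\kappa^{-1/2}\le1/2$. Since $\eta$ is integrable and $Q\to0$, condition (4.10) holds on $J_n$ for all $n\ge n_0$. Hence

$$y_n\le C\tau^4e^{\sigma\tau}\sum_{i\ge1}i\,y_{n+i}\qquad(n\ge n_0),$$

where $C$ is independent of $\tau$. Fix $\tau$ so large that $C\tau^4e^{\sigma\tau}\sum_{i\geq1}ie^{-\gamma i\tau}\le1/2$.

The finite number $Y=\sup_{n\ge n_0}e^{\gamma n\tau}y_n$ then satisfies $Y\le Y/2$. So $F$ vanishes on some half-line $[b,\infty)$. On $J=[0,b]$ we now have $Z=0$, and Lemma 4.4(i) gives $F\equiv0$. $\square$

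Exponential decay violates (2.4), so Lemmas 4.2 and 4.5 give the first claim of Theorem 2.1. By (4.1), $D_k(\lambda)\to I$ uniformly in $k$ as $\Re\lambda\to\infty$. The growth rates of $\mu$ are therefore bounded, which gives the last claim. $\square$

### 4.5 Proof of Theorem 2.2

The next estimate also drives the construction in Section 5. It does not require bounded speed.

**Lemma 4.6.**
*Let $\mu$ be stable. There are $\theta=\theta(d,m)\in(1/2,1)$ and $C$ such that, for $T\ge1$ and $T_i=2^iT$,*

$$Q(T)\le\sum_{i\ge0}e^{CT_i^\theta}\|S\|_{[T_i,2T_i]}+\liminf_{i\to\infty}e^{CT_i^\theta}Q(T_i).\tag{4.13}$$

*The constant $C$ depends only on $\mu$ and the two bounds in Assumption 2.1.*

**Proof.** Put

$$n=(2d+1)(2m+10),\qquad\alpha=\frac1{2n+2},\qquad\theta=1-\frac\alpha2 .$$

Let $T$ be large. Divide $[T,2T]$ into $N=\lceil T^{1-\alpha}\rceil$ windows of equal length $\tau\in[T^\alpha/2,T^\alpha]$, and take $\kappa=\tau^{2m+10}$.

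Call a window *good* if $\int_J\eta\le\tau^{-2m-2}$, and *bad* otherwise. By (4.9) there are at most $C\tau^n$ bad windows.

Assumption 2.1 gives $Q(T)\le C/T$, and Lemma 4.3 gives $\beta(\tau)\le C\tau^m$. On a good window, the left side of (4.10) is thus at most $C(\tau^{-1}+\tau^n/T)$. This is less than $1$ for large $T$, because $\tau^{n+1}\le T^{1/2}$.

On every window we have

$$Q(b-\tau)\le Q(b)+3T\tau^{1/2}\|F\|_J,\qquad\|Z\|_J\le\|S\|_J+C\tau^{1/2}Q(b).$$

On a good window, Lemma 4.4(ii) therefore gives

$$Q(b-\tau)\le T^C\big(Q(b)+\|S\|_J\big).$$

On a bad window, Lemma 4.4(i) gives the same bound with an extra factor $e^{C_0\tau}$. The total loss across $[T,2T]$ is at most

$$N\exp\big(CN\log T+C\tau^{n+1}\big)\le e^{T^\theta}.$$

We have proved, for large $T$, that

$$Q(T)\le Ce^{T^\theta}\big(Q(2T)+\|S\|_{[T,2T]}\big).$$

For the remaining $T\ge1$, this follows from Lemma 4.4(i) with $J=[T,2T]$. Iteration gives (4.13). $\square$

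Now suppose that (2.4) fails. Lemma 4.2 gives $S\equiv0$. Fix $\theta'\in(\theta,1)$. There are arbitrarily large $t$ with $Q(t)\le\exp(-t^{\theta'})$, since otherwise (2.4) would hold. Each interval $[t,2t)$ contains a power of $2$, and $Q$ is non-increasing. So the lower limit in (4.13), with $T=1$, is zero.

Thus $Q(1)=0$, and Lemma 4.4(i) on $[0,1]$ gives $F\equiv0$. This proves Theorem 2.2. $\square$

### 4.6 Proof of Corollary 2.1

For a $C^1$ solution, the function $g$ solves

$$\partial_tg+U\cdot\nabla_{x,p}g=0,\qquad U=\big(-t\,\nabla_pv\,\Lambda F,\ \Lambda F\big),\tag{4.14}$$

where $F$ is evaluated at $(t,x+tv)$. The vector field $U$ is divergence-free and satisfies $\|U\|_{W^{1,\infty}}\le C(1+t)^2\|F\|_{W^{1,\infty}}$.

Under the hypotheses of the corollary this norm is integrable, so the flow of $U$ converges to a homeomorphism. Hence $h$ has a strict local maximum, and $h_k\not\equiv0$ for some $k\ne0$. When $d=1$, $S_k(t)$ is a non-zero multiple of the Fourier transform of $h_k\,dp/dv$ at $kt$. So $S\not\equiv0$, and Lemma 4.2 gives (2.4). $\square$

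## 5. Solutions with a Prescribed Rate

### 5.1 The Final State Problem

**Lemma 5.1.**
*Let $\mu\geq0$ be a stable Schwartz equilibrium, with $\int v\mu\,dp=0$ for rVM. Fix $\theta'\in(\theta,1)$ and a non-decreasing $\omega\ge0$, and put $\omega_1(t)=\omega(t)+t^{\theta'}$. Let $\chi(x,p)$ be a real Schwartz function with $\chi_0=0$ and $|\chi|\le C\mu$. Suppose that its free field is $O(e^{-3\omega_1(t)})$ in $L^2$ for $t\geq0$.*

*Then, for small $\varepsilon>0$, there is a smooth damped solution with scattering state $h=\mu+\varepsilon\chi$ and*

$$\|F(t)\|_{H^\ell}\le C_\ell\sqrt\varepsilon\,e^{-\omega_1(t)}\qquad\text{for all }\ell\ge0,\ t\ge0.\tag{5.1}$$

*Moreover, $f(0)\to\mu$ in the Schwartz topology as $\varepsilon\to0$.*

**Proof.** As in [IPWW24], we solve backward from a finite time $T_*$ and then let $T_*\to\infty$. Prescribe

$$g(T_*)=h,\qquad F(T_*)=S(T_*).$$

These data satisfy the constraint equations, and $h\ge0$ for small $\varepsilon$. The standard local theory (see [A86] for rVM) gives a smooth solution, which continues as long as its weighted Sobolev norms stay bounded.

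Suppose that on $[t_1,T_*]$ we have

$$\|F(t)\|_{W^{1,\infty}}\le e^{-\sqrt t}.\tag{5.2}$$

For small $\varepsilon$ this holds strictly at $T_*$. Indeed, we can interpolate between the decay of $S$ in $L^2$ and its uniform bounds in $H^\ell$. By Lemma 6.1, $g(t)$ is bounded in the Schwartz space and $F(t)$ is bounded in each $H^\ell$. Here and below the constants are independent of $t_1$, $T_*$ and $\varepsilon$.

For $t>T_*$, set $g=h$ and $F=0$, and replace $S$ by $0$. Then (4.3) holds for all $t\ge t_1$. So does (4.4), because $R_k$ (for $k\ne0$) and $F_0$ vanish at $T_*$, as does $j_0$ in the case of rVM. Lemmas 4.4 and 4.6 use only these two identities and the bounds of Assumption 2.1, so they apply on $[t_1,\infty)$.

For $t\ge\max(1,t_1)$ and $T_i=2^it$, estimate (4.13) gives

$$Q(t)\le C\varepsilon e^{-2\omega_1(t)}\sum_{i\ge0}T_i^{1/2}\exp\big(CT_i^\theta-T_i^{\theta'}\big)\le C\varepsilon e^{-2\omega_1(t)} .$$

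If $t_1<1$, Lemma 4.4(i) on $[t_1,2]$ extends this to all $t\ge t_1$. By (4.7), $\|F(t)\|\le C\varepsilon e^{-2\omega_1(t)}$. Interpolation with the bound in $H^{2\ell}$ gives (5.1).

Since $\theta'>1/2$, (5.1) improves (5.2) when $\varepsilon$ is small. By continuity, the solution exists on $[0,T_*]$ and satisfies (5.1) there.

By (4.14) and (5.1), each Schwartz seminorm of $g(t)-h$ is at most

$$C\sqrt\varepsilon\int_t^\infty(1+s)^Ce^{-\omega_1(s)}\,ds.$$

The Arzelà–Ascoli theorem now gives a limit, along a sequence $T_*\to\infty$, with all the stated properties. $\square$

### 5.2 Proof of Theorem 2.3

Suppose that statement 1 holds. Since $\omega(t)/\log t\to\infty$ and $\omega$ is monotone, we have $Q(t)\le Ce^{-\omega(t)/2}$. Theorem 2.2 then gives statement 2.

Conversely, suppose that statement 2 holds. Then $3\omega_1$ satisfies the hypotheses of Theorem 3.1(ii). Let $\varphi_1$ be the resulting density and put $\varphi=\varphi_1*\varphi_1*\varphi_1$. Choose $p_*$ with $\mu(p_*)>0$, let $w=v(p_*)$, and set

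$$\chi(x,p)=\cos x_1\,(1-v_1^2)\,\det(\nabla_pv)\prod_{i=1}^d\varphi(v_i-w_i).$$

If the support of $\varphi_1$ is small enough, then $\chi$ is smooth and compactly supported in $\{\mu>0\}$.

Only the modes $k=\pm e_1$ occur in $\chi$. For these, $(1-v_1^2)a_k$ is a polynomial of degree at most two in $v$. Up to a phase, the components of the free field are therefore linear combinations of $\hat\varphi$, $\hat\varphi'$ and $\hat\varphi''$ at $\pm t$. Since $\hat\varphi=\hat\varphi_1^3$, each of these is at most $C|\hat\varphi_1(t)|\le Ce^{-3\omega_1(t)}$.

Lemma 5.1 now gives the required solution. Its field is non-zero. Otherwise (4.4) would give $S=0$ for $t\ge0$, whereas $e_1\cdot S_{e_1}$ (electric part) is a non-zero multiple of the Fourier transform of $(1-v_1^2)\varphi(v_1-w_1)$. $\square$

### 5.3 Proof of Theorem 2.4

Since $|h_k|\le\mu$, each $S_k$ extends to an entire function with

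$$|S_k(z)|\le C\int\mu\,e^{|k||z||p|}\,dp\le Ce^{|k|^2|z|^2/(4c)} .$$

By (4.7), $S_k(t)=O(e^{-Lt^2})$ as $t\to\infty$ for every $L$. Theorem 3.1(iii) gives $S\equiv0$. Lemma 4.5, with $\gamma$ larger than all growth rates of $\mu$, then gives $E\equiv0$.

For the second claim, let $\mu$ be a Maxwellian. It is stable by Lemma 6.2. The free field of $\chi=\mu\cos(Nx_1)$ is non-zero and is $O(e^{-c'N^2t^2})$, where $c'>0$ depends only on $\mu$. Apply Lemma 5.1 with $\omega=Lt^2$ and $N$ large. $\square$

## 6. Appendix: Computations Related to Regularity and Stability

**Lemma 6.1.**
*Consider a smooth solution on $[t_1,T_*]$ with the final data of Section 5.1, and assume (5.2). Then, for all $\ell$ and $n$,*

$$\|\langle p\rangle^ng(t)\|_{H^\ell}+\|F(t)\|_{H^{\ell+1}}\le C_{\ell,n},$$

*where $C_{\ell,n}$ depends on the solution only through the Schwartz seminorms of $h$.*

**Proof.** In (4.14) we have $\|U\|_{W^{1,\infty}}\le C(1+t)^2e^{-\sqrt t}$, which is integrable. Integration along characteristics therefore bounds $\langle p\rangle^ng$ in $W^{1,\infty}$ for every $n$.

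Let $R$ have the Fourier coefficients $R_k$, $k\ne0$, of Lemma 4.1, with $R=0$ for $\mathrm{VP}^\pm$. Fix $\ell\geq1$ and $n\ge d+4$, and put

$$X=1+\|\langle p\rangle^ng\|_{H^\ell}+\|R\|_{H^{\ell+1}}.$$

At fixed $p$, the functions $f$ and $g$ have the same norms in $x$. Also $|a_k|\le C\langle p\rangle^2/|k|$ and $|F_0|\leq1$. Hence $\|F\|_{H^{\ell+1}}\le CX$, and interpolation with (5.2) gives

$$\|F\|_{H^\ell}\le Ce^{-\sqrt t/(\ell+1)}X.\tag{6.1}$$

On the product of $\mathbb T^d$ with any unit cube in $p$, we have $\|U\|_{H^\ell}\le C(1+t)^{\ell+1}\|F\|_{H^\ell}$. On the same set, Moser's inequality gives

$$\|[\partial^\alpha,U\cdot\nabla]g\|_{L^2}\le C\big(\|U\|_{W^{1,\infty}}\|g\|_{H^\ell}+\|U\|_{H^\ell}\|\nabla g\|_{L^\infty}\big),\qquad|\alpha|\le\ell .$$

Sum over the cubes with the weight $\langle p\rangle^n$, using the rapid decay of $\nabla g$ in $p$. Since $U$ is divergence-free,

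$$\Big|\frac d{dt}\|\langle p\rangle^ng\|_{H^\ell}\Big|\le C(1+t)^2e^{-\sqrt t}X+C(1+t)^{\ell+1}\|F\|_{H^\ell}.$$

Next, $\mathcal M_k$ is skew-Hermitian and $|\nabla_pa_k|\le C\langle p\rangle^4/|k|$. So (4.5) gives

$$\Big|\frac d{dt}\|R\|_{H^{\ell+1}}\Big|\le C\int\langle p\rangle^4\|fF\|_{H^\ell_x}\,dp\le Ce^{-\sqrt t}X+C\|F\|_{H^\ell}.$$

Together with (6.1), these bounds give $|X'|\le C(1+t)^{\ell+1}e^{-\sqrt t/(\ell+1)}X$. The coefficient is integrable, $g(T_*)=h$ and $R(T_*)=0$. Gronwall's inequality finishes the proof. $\square$

**Lemma 6.2.**
*For $\mathrm{VP}^\pm$, the Penrose condition implies Assumption 2.2. For $\mathrm{VP}^+$ and rVM, Assumption 2.2 holds for every radial non-increasing Schwartz equilibrium.*

**Proof.** For $\mathrm{VP}^\pm$, the matrix $D_k-I$ has rank at most one, so

$$D_k^{-1}=I-\frac{D_k-I}{\det D_k}.$$

By (4.1), $|D_k-I|\le C(1+(\Re\lambda)^{-2})$. It therefore suffices to bound $1/\det D_k$, and the first claim follows.

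For the second claim, write $\nabla\mu=-\nu v$ with $\nu\ge0$. For rVM, formula (2.3) becomes

$$(\lambda+\mathcal M_k)D_k=\lambda+\mathcal M_k+\Sigma,\qquad\Sigma F=\int\frac{\nu\,(v\cdot E)}{\lambda-ik\cdot v}\,(v,0)\,dp .$$

Here $\Re\langle\Sigma F,F\rangle\ge0$ and $|\Sigma|\le C/\Re\lambda$. Hence $|(\lambda+\mathcal M_k+\Sigma)^{-1}|\le1/\Re\lambda$, and

$$|D_k^{-1}|=\big|I-(\lambda+\mathcal M_k+\Sigma)^{-1}\Sigma\big|\le1+C(\Re\lambda)^{-2}.$$

For $\mathrm{VP}^+$, integrate by parts in (2.2) and use $\int\nu v\,dp=0$. This gives

$$\lambda\det D_k=\lambda+\frac1{|k|^2}\int\frac{\nu\,(k\cdot v)^2}{\lambda-ik\cdot v}\,dp .$$

The last term has non-negative real part and modulus at most $C/\Re\lambda$. The same argument gives $|1/\det D_k|\le1+C(\Re\lambda)^{-2}$. $\square$

## References

[A86] K. Asano, *On local solutions of the initial value problem for the Vlasov–Maxwell equation*, Comm. Math. Phys. 106 (1986).

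[BCGIR24] D. Benedetto, E. Caglioti, A. Gagnebin, M. Iacobelli, S. Rossi, *Scattering problem for Vlasov-type equations on the d-dimensional torus with Gevrey data*, arXiv:2405.10182.

[BMM16] J. Bedrossian, N. Masmoudi, C. Mouhot, *Landau damping: paraproducts and Gevrey regularity*, Ann. PDE 2 (2016).

[CM98] E. Caglioti, C. Maffei, *Time asymptotics for solutions of Vlasov–Poisson equation in a circle*, J. Stat. Phys. 92 (1998).

[GLPS88] F. Golse, P.-L. Lions, B. Perthame, R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988).

[GNR21] E. Grenier, T. T. Nguyen, I. Rodnianski, *Landau damping for analytic and Gevrey data*, Math. Res. Lett. 28 (2021).

[GS86] R. Glassey, W. Strauss, *Singularity formation in a collisionless plasma could occur only at high velocities*, Arch. Rational Mech. Anal. 92 (1986).

[H33] G. H. Hardy, *A theorem concerning Fourier transforms*, J. London Math. Soc. 8 (1933).

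[HNR24] D. Han-Kwan, T. T. Nguyen, F. Rousset, *Linear Landau damping for the Vlasov–Maxwell system in $\mathbb R^3$*, arXiv preprint (2024).

[HV09] H. J. Hwang, J. J. L. Velázquez, *On the existence of exponentially decreasing solutions of the nonlinear Landau damping problem*, Indiana Univ. Math. J. 58 (2009).

[I34] A. E. Ingham, *A note on Fourier transforms*, J. London Math. Soc. 9 (1934).

[IPWW24] A. D. Ionescu, B. Pausader, X. Wang, K. Widmayer, *Nonlinear Landau damping and wave operators in sharp Gevrey spaces*, arXiv:2405.04473.

[K88] P. Koosis, *The Logarithmic Integral I*, Cambridge University Press, 1988.

[L46] L. D. Landau, *On the vibrations of the electronic plasma*, J. Phys. USSR 10 (1946).

[Le96] B. Ya. Levin, *Lectures on Entire Functions*, American Mathematical Society, 1996.

[MV11] C. Mouhot, C. Villani, *On Landau damping*, Acta Math. 207 (2011).

[SMM92] S. H. Strogatz, R. E. Mirollo, P. C. Matthews, *Coupled nonlinear oscillators below the synchronization threshold: relaxation by generalized Landau damping*, Phys. Rev. Lett. 68 (1992).

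[W63] H. Weitzner, *Plasma oscillations and Landau damping*, Phys. Fluids 6 (1963).

[Y15] B. Young, *On linear Landau damping for relativistic plasmas via Gevrey regularity*, J. Differential Equations 259 (2015); arXiv:1402.0992.

[Y16] B. Young, *Landau damping in relativistic plasmas*, J. Math. Phys. 57 (2016); arXiv:1408.2666.
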